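\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\con}{^{\smallfrown}}
\newcommand{\ee}{\varepsilon}
\newcommand{\sbs}{\mathrm{SB}}
\newcommand{\sd}{\mathrm{SD}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\sz}{\mathrm{Sz}}
\newcommand{\SG}{\mathbf{\Sigma}}
\newcommand{\PB}{\mathbf{\Pi}}
\newcommand{\jj}{\mathfrak{J}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title{The complexity of duals and preduals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\footnotetext[1]{\textit{Mathematics Subject Classification}: 03E15, 46B10.}
\footnotetext[2]{\textit{Key words}: separable dual spaces, preduals, analytic classes,
projective hierarchy, Szlenk index.}

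\begin{abstract}
The separable duals of the members of an arbitrary analytic class of Banach spaces form a
$\SG^1_2$ set. We show that this is optimal: the class of all separable dual spaces is
$\SG^1_2$-complete. The upper bound comes from one definable map $X\mapsto X^*$ on the whole
class of spaces with separable dual. No such map is the restriction of a Borel map, which
answers a question of Braga. We also answer a question of Dodos by constructing an analytic
class of dual spaces, each with preduals of bounded Szlenk index, whose class of preduals is
not analytic.
\end{abstract}

\maketitle

\section{Introduction}

\noindent\textbf{(A)} Let $\sbs$ be the standard Borel space of closed subspaces of $C(2^\nn)$
(see \cite{Bos}), and let $\sd$ be its co-analytic subset of spaces with separable dual.
For $A\subseteq\sbs$ put
\[ A^*=\{Y\in\sbs:\exists X\in A\ \ Y\cong X^*\},\qquad
A_*=\{X\in\sbs:\exists Y\in A\ \ Y\cong X^*\}. \]
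P. Dodos \cite{D} proved that $A^*$ is analytic whenever $A$ is an analytic subset of $\sd$.
He also showed that $A_*$ may fail to be analytic, although its trace on each analytic subset
of $\sd$ is analytic. B. M. Braga \cite{Br} strengthened this: on every Borel subset of $\sd$
the dual space, together with its evaluation map, can be realized isometrically by a Borel
function. L. Antunes, K. Beanland and Braga \cite{ABB} extended both theorems to adjoints of
operators. All these results work inside a Borel subset of $\sd$, where the Szlenk index is
bounded.
\medskip

\noindent\textbf{(B)} We study what happens without this restriction. Three questions arise.
\begin{enumerate}
\item[\textbf{(Q1)}] Is there one definable choice of $X^*$ for all $X\in\sd$? Can it be the
restriction of a Borel map on $\sbs$? (The latter is asked in \cite[\S1]{Br}.)
\item[\textbf{(Q2)}] How complex is $A^*$ for an arbitrary analytic $A\subseteq\sbs$? In
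particular, how complex is the class $\sbs^*$ of all separable dual spaces?
\item[\textbf{(Q3)}] Let $A$ be an analytic class of separable dual spaces, and suppose that a
given co-analytic rank on $\sd$ is bounded on the preduals of each single $Y\in A$. Must $A_*$
be analytic? (This is asked in \cite[Remark 1]{D}.)
\end{enumerate}
Our first result extends the theorem of Dodos to all analytic classes, and Braga's dual map to
all of $\sd$.

\begin{thm}\label{t1}
There is an analytic set $\Gamma\subseteq\sbs\times\sbs$ such that for every $X\in\sd$ the
section $\Gamma_X$ has exactly one element $X^\bullet$, and $X^\bullet$ is isometric to $X^*$.
The map $X\mapsto X^\bullet$ is Borel on every Borel subset of $\sd$. Moreover, for every
analytic $A\subseteq\sbs$ the following hold.
\begin{enumerate}
\item[(i)] $A_*$ is the intersection of $\sd$ with an analytic set.
\item[(ii)] $A^*$ is $\SG^1_2$, and it is analytic if $A\subseteq\sd$.
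\end{enumerate}
\end{thm}

The main work of the paper goes into the next two theorems. The first shows that the bound
in (ii) is attained, already for $A=\sbs$.

\begin{thm}\label{t2}
For every $\SG^1_2$ set $\Sigma\subseteq 2^\nn$ there is a Borel map $x\mapsto Y_x\in\sbs$
such that $Y_x$ is isometric to a dual space if $x\in\Sigma$, and $Y_x$ does not embed
isomorphically into any separable dual space if $x\notin\Sigma$. Consequently, the classes of
separable spaces which are isometric to a dual, which are isomorphic to a dual, and which
embed into a separable dual, are all $\SG^1_2$-complete.
\end{thm}

\begin{thm}\label{t3}
There is an analytic class $A\subseteq\sd$ of dual spaces such that $A_*$ is not analytic,
although $\sup\{\sz(X):X^*\cong Y\}<\omega_1$ for every $Y\in A$.
\end{thm}

Every co-analytic rank on $\sd$ is bounded on each of the Borel sets
$\{X\in\sd:\sz(X)\leq\xi\}$, so Theorem \ref{t3} answers (Q3) negatively for every rank.
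The second half of (Q1) also has a negative answer, even up to isomorphism.

\begin{prop}\label{p4}
There is no Borel map $\Phi:\sbs\to\sbs$ with $\Phi(X)\cong X^*$ for all $X\in\sd$.
\end{prop}

In the last section we deduce that some analytic class of separable duals embeds into no
single separable dual.

Theorem \ref{t1} uses the derivative introduced in \cite{D}. We replace boundedness by the
familiar device of iterating along arbitrary countable linear orders. The closest predecessor
of Theorem \ref{t2} that we know is O. Kurka's theorem \cite{Ku} that the Schur and
Dunford--Pettis properties are $\PB^1_2$-complete; its method is different. Our spaces are
iterated push-outs, a technique we take from J. Bourgain and G. Pisier \cite{BP}. The use of
weak* limits to prevent an embedding into a separable dual is in the spirit of \cite{MO}. The
space behind Theorem \ref{t3} is a self-referential variant of the James--Lindenstrauss
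construction \cite{Li,Be}. The idea of restricting its operators, modulo weakly compact ones,
by many different James-type norms comes from C. J. Read \cite{Re}; see also \cite{LS}.

\subsection{Notation and standard facts}
All spaces are real, and $\nn=\{0,1,\dots\}$. Trees are non-empty, and $[T]$ is the set of
infinite branches of $T$. We follow \cite{Ke} for descriptive set theory. For a weak* compact
subset $K$ of a dual space, $s_\ee(K)$ is obtained by removing from $K$ all its relatively
weak* open subsets of norm diameter at most $\ee$. The Szlenk index $\sz(X)$ is the least
ordinal $\xi$ such that $s_\ee^{(\xi)}(B_{X^*})=\varnothing$ for all $\ee>0$. It is an
isomorphic invariant and does not increase on passing to subspaces. We use three known facts.
\begin{enumerate}
\item[(F1)] Every non-empty, bounded, norm separable subset of the dual of a separable space
has non-empty relatively weak* open subsets of arbitrarily small norm diameter, provided its
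weak* closure is norm separable (see \cite[\S2]{D}). This applies to all non-empty bounded
subsets of a separable dual.
\item[(F2)] Isomorphism, isometry and isomorphic embeddability are analytic relations on
$\sbs$. The Szlenk index is an unbounded co-analytic rank on $\sd$; in particular, it is
bounded on analytic subsets of $\sd$ (see \cite{Bos}).
\item[(F3)] Let $z$ range over a standard Borel space, and let $X_z$ be the closed span of a
sequence $(x^z_n)$. If $z\mapsto\|\sum_{n\leq k}a_nx^z_n\|$ is Borel for all $k$ and all
scalars $a_n$, then some Borel map into $\sbs$ sends each $z$ to an isometric copy of $X_z$
\cite[Lemma 2.4]{Ku}.
\end{enumerate}

\subsection{The counterexample to the second half of (Q1)}
We prove Proposition \ref{p4}. Give $\nn^{<\nn}\cup\nn^\nn$ the compact metrizable topology
generated by the sets $N_s$ of all extensions of $s\in\nn^{<\nn}$ and by their complements.
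For a tree $T$ on $\nn$, the set $K_T=T\cup[T]$ is closed. Let $(e_i)$ be the basis of
$\ell_2$, and let $X_T$ be the closed span in $C(K_T;\ell_2)$ of the functions
$\one_{N_s}\otimes e_i$ with $i\leq|s|$. This is a $C(K_T)$-module. Its values at $k\in K_T$
are dense in $H_k=\overline{\mathrm{span}}\{e_i:i\leq|k|\}$. If $K_T$ is countable, then
$C(K_T;\ell_2)^*=\ell_1(K_T;\ell_2)$, and by the module property $X_T^\perp$ consists of the
families $(u_k)$ with $u_k\perp H_k$ for all $k$. Hence
$X_T^*=(\sum_{k\in K_T}H_k)_{\ell_1}$.

Let $E_0$ be the $c_0$-sum of the spaces $\ell_2^n$, each repeated infinitely often. Put
$E=E_0^*$ and $W_T=X_T\oplus E_0$. By (F3) we may regard $T\mapsto W_T$ as a Borel map into
$\sbs$. If $T$ has no branch, then $W_T^*\cong E$. If $T$ has exactly one branch, then
$W_T^*\cong E\oplus\ell_2$. These two spaces are not isomorphic, since $E$ has the Schur
property.

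If $\Phi$ existed, the sets $\{T:\Phi(W_T)\cong E\}$ and $\{T:\Phi(W_T)\cong E\oplus\ell_2\}$
would be disjoint and analytic. By Lusin's separation theorem, some Borel set $B$ would
contain all trees with exactly one branch and no well-founded tree. It is known that this is
impossible (see \cite[35.2]{Ke}). Indeed, every Borel subset of $\nn^\nn$ is the one-to-one
projection of a closed subset of $\nn^\nn\times\nn^\nn$. It would therefore be a continuous
preimage of $B$, and the Borel hierarchy would collapse. \qed

\section{Proof of Theorem \ref{t1}}

Let $H=[-1,1]^\nn$ be the unit ball of $\ell_\infty$ with the weak* topology, let $K(H)$ be
its space of compact subsets, and let $(U_n)$ be a basis of $H$. Diameters refer to the norm,
and $\diam\varnothing=0$. Put
\[ D_\ee(K)=K\setminus\bigcup\{U_n:\diam(K\cap U_n)\leq\ee\}. \]
By \cite[\S2]{D}, the sets $\{K:\diam(K\cap U_n)\leq\ee\}$ are Borel, and $D_\ee$ is a
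monotone Borel map on $K(H)$. If $K$ is norm separable, then (F1) gives $D_\ee(L)\neq L$ for
every non-empty compact $L\subseteq K$. So the iterates $D_\ee^{(\xi)}(K)$ vanish at a
countable stage.

\begin{lem}\label{l5}
There is an analytic set $G\subseteq K(H)\times H^\nn$ such that, for every non-empty norm
separable $K\in K(H)$, the section $G_K$ consists of a single sequence, and this sequence is
a norm dense subset of $K$.
\end{lem}

\begin{proof}
For norm separable $K$ let $L_{n,\ee}(K)=D_\ee^{(\xi)}(K)$, where $\xi$ is least with
$\diam(D_\ee^{(\xi)}(K)\cap U_n)\leq\ee$. Define $G_{n,\ee}\subseteq K(H)^2$ as follows. A
pair $(K,L)$ belongs to it if there are a linear order $\prec$ on a set $I\subseteq\nn$, with
a largest element $c$, and compact sets $K_a$ $(a\in I)$ such that $L=K_c$ and, for all
$a\in I$,
\[ K_a=K\cap\bigcap_{b\prec a}D_\ee(K_b),\qquad
\diam(K_a\cap U_n)\leq\ee\Leftrightarrow a=c. \]
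Countable intersection is a Borel operation on $K(H)$, so $G_{n,\ee}$ is analytic.

Let $K$ be norm separable. Clearly $(K,L_{n,\ee}(K))\in G_{n,\ee}$. Conversely, take any
witness for $(K,L)\in G_{n,\ee}$. Let $I_0$ be the set of points of $I$ which start an
infinite descending sequence, and suppose that $I_0\neq\varnothing$. The closure $L'$ of
$\bigcup_{a\in I_0}K_a$ is non-empty, since $K_a\neq\varnothing$ for $a\neq c$. Every
$a\in I_0$ has a predecessor $b\in I_0$, so $K_a\subseteq D_\ee(K_b)\subseteq D_\ee(L')$.
Thus $D_\ee(L')=L'$, which is impossible. Hence $\prec$ is a well-order, the sets $K_a$ are
the iterates of $K$, and $L=L_{n,\ee}(K)$.

Fix a Borel map $s:K(H)\to H$ with $s(L)\in L$ for $L\neq\varnothing$. For
$\ee\in\{1,\frac12,\frac13,\dots\}$ put
$f_{n,\ee}(K)=s\big(\overline{L_{n,\ee}(K)\cap U_n}\big)$ if this set is non-empty, and
$f_{n,\ee}(K)=s(K)$ otherwise. This is a Borel function of the pair $(K,L_{n,\ee}(K))$. So
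the sets $G_{n,\ee}$ yield an analytic $G$ whose section at each norm separable $K$ is the
single family $(f_{n,\ee}(K))$, enumerated in a fixed order.

Finally, let $f\in K$. There are $\xi$ and $n$ with $f\in D_\ee^{(\xi)}(K)\cap U_n$ and
$\diam(D_\ee^{(\xi)}(K)\cap U_n)\leq\ee$. Then $f\in L_{n,\ee}(K)\cap U_n$. Taking the closure
in $H$ does not increase the diameter, so $\|f-f_{n,\ee}(K)\|_\infty\leq\ee$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
By \cite[\S3]{D} there is a Borel map $X\mapsto K_X\in K(H)$ on $\sbs$ such that $K_X$ is the
image of $B_{X^*}$ under a linear isometry of $X^*$ into $\ell_\infty$. By (F3) there is a
Borel map $\Psi:H^\nn\to\sbs$ which sends each sequence to an isometric copy of its closed
span in $\ell_\infty$. Put $\Gamma=\{(X,\Psi(h)):(K_X,h)\in G\}$. Lemma \ref{l5} gives the
first assertion. On a Borel subset of $\sd$ the map $X\mapsto X^\bullet$ has an analytic
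graph, and so it is Borel. Parts (i) and (ii) follow from the equivalences
\begin{align*}
X\in A_*&\Leftrightarrow X\in\sd\text{ and }\exists Y\,\exists Y'\,
\big[Y\in A,\ (X,Y')\in\Gamma,\ Y\cong Y'\big],\\
Y\in A^*&\Leftrightarrow\exists X\,\exists Y'\,
\big[X\in A\cap\sd,\ (X,Y')\in\Gamma,\ Y\cong Y'\big].\qedhere
\end{align*}
\end{proof}

\section{Proof of Theorem \ref{t2}}

Let $S=2^\nn$, let $\mathcal C$ be the countable algebra of clopen subsets of $S$, and put
$\Omega=\mathcal C\times\nn$.

\begin{prop}\label{p6}
There is a Borel map $T\mapsto Y(T)$ from the trees on $\Omega$ into $\sbs$ with the following
properties.
\begin{enumerate}
\item[(i)] Suppose that there is $y\in S$ such that, for every branch $(C_k,j_k)_k$ of $T$, we
have $y\in C_k$ for infinitely many $k$. Then $Y(T)$ is isometric to a dual space.
\item[(ii)] Suppose that for every Borel probability measure $\nu$ on $S$ and all
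$\delta_k>0$ $(k\in\nn)$ there is a branch $(C_k,j_k)_k$ of $T$ with $C_k\neq\varnothing$ and
$\nu(C_k)<\delta_k$ for all $k$. Then $Y(T)$ does not embed into a separable dual space.
\end{enumerate}
\end{prop}

We first construct the space. Let $\Omega_m$ be the finite set of pairs $(C,j)$ such that
$j\leq m$ and $C$ depends only on the first $m$ coordinates. A \textit{node} is a finite
sequence $t=(m_i,\omega_i)_{i<k}$ with $m_0<\dots<m_{k-1}$, $\omega_i\in\Omega_{m_i}$ and
$(\omega_i)_{i<k}\in T$. We call the $m_i$ its \textit{times} and the $\omega_i$ its
\textit{labels}. Let $\Lambda$ be the set of nodes, and $\Lambda_m$ the finite set of nodes
all of whose times are less than $m$. Let $E_m=\ell_1(\Lambda_m)$, with basis $(e_t)$. Let
$F_m$ be the space of functions $S\to E_m$ which depend only on the first $m$ coordinates,
with the supremum norm. Note that $F_m\subseteq F_{m+1}$ isometrically.

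We define finite-dimensional spaces $Y_m$ and vectors $b_t\in B_{Y_m}$ $(t\in\Lambda_m)$.
Start with $Y_0=\rr$ and $b_\varnothing=1$. Given $Y_m$, let $u_m:E_m\to Y_m$ be the
contraction with $u_me_t=b_t$, and put
\[ Y_{m+1}=(Y_m\oplus_1F_m)\big/\{(u_me,-\one\otimes e):e\in E_m\}. \]
Let $\Theta_m:F_m\to Y_{m+1}$ be the natural contraction. For each $y\in S$, the formula
$(v,f)\mapsto v+u_m(f(y))$ induces a contraction $\pi^y_m:Y_{m+1}\to Y_m$ which is a left
inverse of the natural map $Y_m\to Y_{m+1}$. So we may regard $Y_m$ as a subspace of
$Y_{m+1}$. Then
\begin{equation}\label{e1}
\Theta_m(\one\otimes e_t)=b_t,\qquad
B_{Y_{m+1}}=\mathrm{conv}\big(B_{Y_m}\cup\Theta_m(B_{F_m})\big).
\end{equation}
For a new node $t'=t\con(m,(C,j))$, with $t\in\Lambda_m$, put
\[ b_{t'}=\Theta_m(\one_{S\setminus C}\otimes e_t). \]
The quotient $Y_{m+1}/Y_m$ is isometric to $F_m$ modulo the constant functions. Hence
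\begin{equation}\label{e2}
\|b_{t'}-b_t\|\geq1/2\quad\text{if }\varnothing\neq C\neq S.
\end{equation}

Let $Y=Y(T)$ be the completion of $\bigcup_mY_m$. It is spanned by $b_\varnothing$ and the
vectors $\Theta_m(\one_C\otimes e_t)$. Index these vectors as for the full tree
$\Omega^{<\nn}$, using $0$ when $t$ is not a node for $T$. The norm of a fixed linear
combination of them depends only on a finite part of $T$. By (F3) we may regard
$T\mapsto Y(T)$ as a Borel map into $\sbs$.

\begin{proof}[Proof of Proposition \ref{p6}(i)]
Composing the maps $\pi^y_n$ we get contractive projections $P_m:Y\to Y_m$ with
$P_mP_n=P_{\min(m,n)}$. Let $\widehat Y$ be the dual of the closure of
$\bigcup_mP_m^*(Y_m^*)$ in $Y^*$. It is the space of bounded sequences $v=(v_m)$ with
$v_m\in Y_m$ and $P_mv_{m+1}=v_m$; we write $P_mv=v_m$. On bounded sets the weak* topology is
the topology of convergence of each $P_mv$. The space $Y$ is isometric to the subspace of
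those $v$ for which $(P_mv)$ is Cauchy. We show that $\widehat Y=Y$.

First, if $K\subseteq Y$ is weak* compact, then its weak* closed convex hull lies in $Y$.
Indeed, a point $v$ of the hull is the barycenter of a probability measure $\mu$ on $K$, and
by bounded convergence
\[ \|P_mv-P_nv\|\leq\int_K\|P_mw-P_nw\|\,d\mu(w)\to0\qquad(m,n\to\infty). \]

Next, $K_0=\{\pm b_t:t\in\Lambda\}\cup\{0\}$ is weak* compact. Let $t|m$ be the part of $t$
with times less than $m$. Call an entry $(n,(C,j))$ \textit{fatal} if $y\in C$. By the
definition of $\pi_n^y$, we have $P_mb_t=0$ if $t$ has a fatal entry of time at least $m$, and
$P_mb_t=b_{t|m}$ otherwise. Given a sequence of nodes $(t^i)$, we may assume that $t^i|m$ is
eventually constant for each $m$. Let $s$ be the union of these eventual values. If $s$ is
infinite, its labels form a branch of $T$. Then $s$ has infinitely many fatal entries, and
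$b_{t^i}\to0$ weak*. If $s$ is finite, then eventually $t^i=s\con r^i$, where the times in
$r^i$ tend to infinity. Along a subsequence, either every $r^i$ has a fatal entry or none
has. Accordingly $b_{t^i}$ tends to $0$ or to $b_s$.

So the weak* closed convex hull $K_1$ of $K_0$ lies in $Y$. Put
$K_2=K_1\cup\bigcup_n\Theta_n(B_{F_n})$. If $f\in B_{F_n}$ and $m\leq n$, then
$P_m\Theta_nf=P_mu_n(f(y))$ and $u_n(f(y))\in K_1$. Each $\Theta_n(B_{F_n})$ is norm compact,
and it follows that $K_2$ is weak* compact. By \eqref{e1}, the convex hull of $K_2$ contains
every $B_{Y_m}$, so its weak* closure is $B_{\widehat Y}$. Since $K_2\subseteq Y$, we get
$\widehat Y=Y$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p6}(ii)]
Suppose that $Y\subseteq V$, where $V=W^*$ is separable and
$\|v\|\leq\|v\|_V\leq M\|v\|$ on $Y$. Fix a free ultrafilter $\mathcal U$ on $\nn$. For
$f\in\bigcup_mF_m$ let $\Theta f\in V$ be the weak* limit of $\Theta_mf$ along $\mathcal U$.
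Then $\Theta$ is linear, $\|\Theta\|\leq M$, and $\Theta(\one\otimes e_t)=b_t$.
\medskip

\noindent\textsc{Claim.} \textit{There is a Borel probability measure $\nu$ on $S$ such that
$\sup_{t\in\Lambda}\|\Theta(\one_C\otimes e_t)\|_V\to0$ as $\nu(C)\to0$, $C\in\mathcal C$.}
\medskip

\noindent\textit{Proof of the claim.} For $w\in B_W$ and $t\in\Lambda$, the set function
$C\mapsto\langle\Theta(\one_C\otimes e_t),w\rangle$ extends to a signed Borel measure of norm
at most $M$. Let $\mathcal M$ be the set of these measures. We check that
$\sup_{\mu\in\mathcal M}|\mu(O_i)|\to0$ for every sequence $(O_i)$ of disjoint open sets.
Otherwise there are $\ee>0$, disjoint clopen sets $C_i$ and nodes $t_i$ such that the vectors
$v_i=\Theta(\one_{C_i}\otimes e_{t_i})$ have norm greater than $\ee$. All finite sums
$\sum\pm v_i$ have norm at most $M$, because the $C_i$ are disjoint. By the
Bessaga--Pe\l czy\'nski theorem $V$ contains $c_0$, which is impossible for a separable dual.

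By Grothendieck's criterion \cite{Gr}, the property just checked means that $\mathcal M$ is
relatively weakly compact. Such a set of measures is uniformly absolutely continuous with
respect to some probability measure \cite[IV.9.2]{DS}. \hfill$\lozenge$
\medskip

Choose $\delta_k\in(0,1)$ so that $\nu(C)<\delta_k$ implies
$\|\Theta(\one_C\otimes e_t)\|_V\leq2^{-k-2}$ for all $t$. Take a branch
$\omega_k=(C_k,j_k)$ as in the hypothesis; then $\varnothing\neq C_k\neq S$. Let $\Lambda^k$
be the set of nodes with labels $(\omega_0,\dots,\omega_{k-1})$. Put
$r_k=\sum_{i<k}2^{-i-2}$ and
\[ G=\bigcup_k\bigcup_{t\in\Lambda^k}(b_t+r_kB_V). \]
This set is non-empty and bounded. Let $g=b_t+v\in G$, where $t\in\Lambda^k$ and
$\|v\|_V\leq r_k$. For large $m$ the node $t_m=t\con(m,\omega_k)$ lies in $\Lambda^{k+1}$, and
therefore
\[ g_m=b_{t_m}+v+\Theta(\one_{C_k}\otimes e_t)\in G. \]
Along $\mathcal U$, the vectors $b_{t_m}$ converge weak* to
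$\Theta(\one_{S\setminus C_k}\otimes e_t)$, so $g_m\to g$. But $\|g_m-g\|_V\geq1/4$ by
\eqref{e2}. Thus every non-empty relatively weak* open subset of $G$ has diameter at least
$1/4$, contrary to (F1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
There is a closed set $F\subseteq2^\nn\times S\times\nn^\nn$ such that $x\in\Sigma$ if and
only if $p(F_x)\neq S$, where $p:S\times\nn^\nn\to S$ is the projection. Let $\mathcal A$ be
the set of pairs $(x,(C_k))\in2^\nn\times\mathcal C^\nn$ such that for every $n$ there is a
compact set $K\subseteq F_x$ with
\[ S\setminus\bigcup_{k\geq n}C_k\subseteq p(K). \]
The conditions on $(x,(C_k),K)$ are Borel, so $\mathcal A$ is analytic. Hence there is a
continuous map $x\mapsto T_x$ into the trees on $\Omega$ such that $(x,(C_k))\in\mathcal A$
if and only if $(C_k,j_k)_k\in[T_x]$ for some $(j_k)$. Put $Y_x=Y(T_x)$.

If $x\in\Sigma$, pick $y\notin p(F_x)$. Along every branch of $T_x$ we have
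$y\in\bigcup_{k\geq n}C_k$ for all $n$. So Proposition \ref{p6}(i) applies.

If $x\notin\Sigma$, let $\nu$ and $(\delta_k)$ be given. By the Jankov--von Neumann theorem
$F_x$ contains the graph of a $\nu$-measurable function on $S$. By Lusin's theorem there are
compact sets $K_n\subseteq F_x$ such that the open sets $O_n=S\setminus p(K_n)$ satisfy
$\nu(O_n)<2^{-n-2}\delta_n$. Exhaust $O_n$ by a sufficiently fast increasing sequence of
clopen sets and take differences. This gives $O_n=\bigcup_{k\geq n}C_{n,k}$, with $C_{n,k}$
clopen and $\nu(C_{n,k})<2^{-n-2}\delta_k$. Let $C_k$ be the union of
$\bigcup_{n\leq k}C_{n,k}$ and a non-empty clopen set of measure less than $\delta_k/2$. Then
$\nu(C_k)<\delta_k$ and $(x,(C_k))\in\mathcal A$. So Proposition \ref{p6}(ii) applies.

Thus the three classes are $\SG^1_2$-hard. Each is defined by a formula
$\exists X\,\exists Y'\,[X\in\sd,\ (X,Y')\in\Gamma,\ Y\,R\,Y']$, where $R$ is one of the
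analytic relations in (F2). Hence each is $\SG^1_2$.
\end{proof}

\section{Proof of Theorem \ref{t3}}

We construct a space $\jj$ with two natural systems of finite rank projections, and with few
operators modulo the weakly compact ones. The class $A$ will consist of subspaces of $\jj$
indexed by trees. The first system of projections always yields a predual, and the second
yields one when the tree is well-founded. When the tree is ill-founded, the scarcity of
operators forces every predual to have Szlenk index at most $\omega$.

\subsection{The space $\jj$}
Let $\mathcal F$ be the set of finite subsets of $\{1,2,\dots\}$, with $\max\varnothing=0$.
Write $t\sqsubseteq s$ if $t$ is an initial segment of $s$. Let $(e_t)$ be the basis of
$c_{00}(\mathcal F)$, and let $V_n=\mathrm{span}\{e_t:\max t\leq n\}$. Define
$R_n,C_n:c_{00}(\mathcal F)\to V_n$ and $J_n:V_{n-1}\to V_n$ by
\[ R_ne_t=\begin{cases}e_t&\max t\leq n,\\0&\text{otherwise,}\end{cases}\qquad
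C_ne_t=e_{t\cap[1,n]},\qquad J_ne_t=e_{t\cup\{n\}}. \]
Put $\gamma_t(x)=\sum_{s\sqsupseteq t}x(s)$. We have $C_aC_b=C_{\min(a,b)}$, and
$C_aJ_n=C_a$ on $V_{n-1}$ if $a<n$. For $n\geq\max t$ we also have
\begin{equation}\label{e3}
\gamma_t\circ C_n=\gamma_t,\qquad
(C_nx)(t)=\gamma_t(x)-\sum_{\max t<m\leq n}\gamma_{t\cup\{m\}}(x).
\end{equation}
An \textit{interval} is a set $I=(a,b]$ with integers $0\leq a<b$. We write
$Ix=(R_b-R_a)x$ and $\Delta_Ix=C_a(Ix)$.

Let $(g_i)_{i\geq1}$ list, each infinitely often, all finite rational combinations of the
$\gamma_t$ whose coefficients have absolute sum at most $1$. Put $p_i=1+1/(i+1)$ for
$i\geq0$. Choose $a_1,k_1,a_2,k_2,\dots$ in this order, with $a_i>0$ small and $k_i\in\nn$
large, so that
\begin{equation}\label{e4}
\sum_{i\geq1}a_i\leq\frac12,\qquad i\,k_i^{1/p_{i-1}}\leq a_ik_i^{1/p_i},\qquad
k_i\sum_{l>i}a_l\leq1.
\end{equation}
With suprema taken over finite families $(I_j)$ of disjoint intervals, define
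\begin{gather*}
q_0(x)=\sup\Big(x(\varnothing)^2+\sum_j\|\Delta_{I_j}x\|^2\Big)^{1/2},\\
q_i(x)=a_i\sup\Big(\sum_j|g_i(I_jx)|^{p_i}\Big)^{1/p_i}\quad(i\geq1),\\
\|x\|=\max\Big\{q_0(x),\Big(\sum_{i\geq1}q_i(x)^2\Big)^{1/2}\Big\}.
\end{gather*}
This is a definition by recursion, since $\Delta_I$ maps $V_n$ into $V_{n-1}$ and vanishes on
$V_0$. It gives finite values, since $q_i(x)\leq a_i\|x\|_{\ell_1}$ for $i\geq1$. We also use
$\tn{x}=(\sum_{i\geq0}q_i(x)^2)^{1/2}$, which lies between $\|x\|$ and $\sqrt2\|x\|$.

\begin{lem}\label{l7}
The following hold on $c_{00}(\mathcal F)$.
\begin{enumerate}
\item[(i)] $|x(t)|\leq q_0(x)$, $|\gamma_t(x)|\leq2q_0(x)$ and $\|e_t\|=1$.
\item[(ii)] $\|R_n\|\leq1$, $\|C_n\|\leq2$ and $\|J_n\|\leq2$.
\item[(iii)] $\tn{x}^2\geq\tn{R_nx}^2+\frac14\tn{x-R_nx}^2$.
\item[(iv)] Let $n_0<\dots<n_k$, and suppose that $x_j=(n_{j-1},n_j]x_j$ and
$C_{n_{j-1}}x_j=0$ for $1\leq j\leq k$. If $i=0$, or if $g_i\circ C_{n_0}=g_i$, then
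$q_i(x_1+\dots+x_k)\leq2k^{1/p_i}\max_jq_i(x_j)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $m=\max t$. If $m>0$, then $x(t)=(\Delta_{(m-1,m]}x)(t\setminus\{m\})$, which gives
the first inequality by induction. The second follows, because
$\gamma_t(x)=x(t)+(\Delta_{(m,b]}x)(t)$ for large $b$. Finally, $\Delta_{(a,b]}e_t$ equals
$e_{t\cap[1,a]}$ if $m\in(a,b]$ and vanishes otherwise. So $q_0(e_t)=1$ by induction, while
$q_i(e_t)\leq a_i$ for $i\geq1$.

(ii) Truncating intervals at $n$ shows that $q_i(R_nx)\leq q_i(x)$ for all $i$. Next,
$C_nx=R_nx+\Delta_{(n,b]}x$ for large $b$. Lastly,
$q_0(J_nz)=\max_{a<n}\|C_az\|\leq2\|z\|$, and
$q_i(J_nz)=a_i|g_i(J_nz)|\leq2a_iq_0(J_nz)$ for $i\geq1$.

(iii) It suffices to prove the inequality for each $q_i$. For $I=(a,b]$ with $b>n$ put
$I'=I\cap(n,\infty)$. Then $I(x-R_nx)=I'x$ and $\Delta_I(x-R_nx)=C_a\Delta_{I'}x$. Combine a
family of intervals in $(0,n]$ with a family in $(n,\infty)$, and use $\|C_a\|\leq2$ and
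$p_i\leq2$.

(iv) If $I$ contains $(n_{j-1},n_j]$ or is disjoint from it, then $\Delta_Ix_j=0$, and in the
case $i\geq1$ also $g_i(Ix_j)=0$. So each $I$ receives contributions from at most two of the
$x_j$. Hence $q_i(\sum_jx_j)^{p_i}\leq2^{p_i-1}\sum_jq_i(x_j)^{p_i}$.
\end{proof}

Let $\jj$ be the completion of $c_{00}(\mathcal F)$. Both $R_n$ and $C_n$ tend strongly to
the identity. By (iii), the decomposition given by $(R_n)$ is boundedly complete. Thus
$\jj=X_0^*$, where $X_0\subseteq\jj^*$ is the closed span of the coordinate functionals. Let
$P:\jj^{**}\to\jj$ be the projection with kernel $X_0^\perp$. It is given by
$P\eta=\lim_nR_n^{**}\eta$ and is contractive for both norms. Write $[\eta]=\eta-P\eta$.
Part (iii) also shows that, if $(u_j)$ is bounded and converges coordinatewise to $u$, then
\begin{equation}\label{e5}
\tn{u}^2\leq\liminf_j\big(\tn{u_j}^2-\tfrac14\tn{u_j-u}^2\big).
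\end{equation}
Let $X_1\subseteq\jj^*$ be the closed span of the $\gamma_t$. By \eqref{e3} it contains the
range of each $C_n^*$.

\begin{lem}\label{l8}
$X_0+X_1$ is dense in $\jj^*$. In particular, $\jj^*$ is separable.
\end{lem}

\begin{proof}
The space $(\jj,\tn{\cdot})$ is a subspace of the $\ell_2$-sum of the spaces determined by
the seminorms $q_i$. So it suffices to consider a functional $f$ dominated by a single $q_i$.
If $f\notin\overline{X_0+X_1}$, take $\eta\in B_{\jj^{**}}$ which annihilates $X_0+X_1$ and
has $\eta(f)>\delta>0$. For any $n$, Goldstine's theorem gives a finitely supported
$x\in B_\jj$ with $f(x)>\delta$ and with $R_nx$ and $C_nx$ as small as we please. The vector
\[ x'=x-R_nx-J_{n+1}(C_nx-R_nx) \]
satisfies $R_nx'=C_nx'=0$, and we can arrange that $\|x'\|\leq2$ and $f(x')>\delta$. Starting
with a large $n_0$, we obtain a bounded sequence $(x_j)$ as in Lemma \ref{l7}(iv) with
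$f(x_j)>\delta$. Then $k\delta\leq f(x_1+\dots+x_k)=O(k^{1/p_i})$, a contradiction.
\end{proof}

For $\xi\in X_0^\perp$ we write $C_n\xi$ for $C_n^{**}\xi\in V_n$, and we put
$u_n(\xi)=J_{n+1}C_n\xi$. Then $\|u_n(\xi)\|\leq4\|\xi\|$, and $C_au_n(\xi)=C_a\xi$ for
$a\leq n$. In particular, $g(u_n(\xi))=\xi(g)$ whenever $g\circ C_n=g$. By Lemma \ref{l8},
$u_n(\xi)\to\xi$ weak*.

\begin{lem}\label{l9}
Let $Z$ be a closed subspace of $\jj$. Every operator $L:Z\to\jj$ is the sum of a scalar
multiple of the inclusion and a weakly compact operator.
\end{lem}

\begin{proof}
Assume that $\|L\|\leq1$. Fix $\eta\in Z^{**}\subseteq\jj^{**}$, and put $\xi=[\eta]$ and
$\xi'=[L^{**}\eta]$. Take a bounded sequence $(z_n)$ in $Z$ converging weak* to $\eta$. Then
\begin{equation}\label{e6}
\big(z_n-P\eta-u_n(\xi),\ Lz_n-PL^{**}\eta-u_n(\xi')\big)\to0
\quad\text{weakly in }\jj\oplus\jj.
\end{equation}
Fix $i\geq1$ and $\ee>0$, and put $k=k_i$. Choose $n_0$ with $g_l\circ C_{n_0}=g_l$ for
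$1\leq l\leq i$. By Mazur's theorem there are finite sets $n_0\leq G_1<\dots<G_{2k}$ and
convex coefficients $(\alpha_n)_{n\in G_j}$ for which each of the $2k$ corresponding
combinations of \eqref{e6} has both coordinates of norm at most $\ee/2k$. Let
\[ w=\sum_{j=1}^{2k}(-1)^j\sum_{n\in G_j}\alpha_nu_n(\xi). \]
Define $w'$ and $z$ in the same way from $u_n(\xi')$ and $z_n$. The constant terms cancel, so
$\|z-w\|\leq\ee$ and $\|Lz-w'\|\leq\ee$. Hence $\|w'\|\leq\|w\|+2\ee$.

The disjoint intervals $(\min G_j,\max G_j+1]$ show that
\[ \|w'\|\geq q_i(w')\geq a_ik^{1/p_i}|\xi'(g_i)|. \]
To estimate $w$, group the terms $2j-1$ and $2j$ into a vector $x_j$. These vectors satisfy
the hypotheses of Lemma \ref{l7}(iv), with left endpoints $\min G_{2j-1}$. Moreover,
$q_0(x_j)\leq8\|\xi\|$, and $q_l(x_j)\leq2a_l|\xi(g_l)|\leq4a_l\|\xi\|$ for $1\leq l\leq i$.
For $l>i$ the triangle inequality gives $q_l(w)\leq16ka_l\|\xi\|$. Therefore, by \eqref{e4},
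\[ \|w\|\leq\sum_{l\geq0}q_l(w)\leq4a_ik^{1/p_i}|\xi(g_i)|+36\,k^{1/p_{i-1}}\|\xi\|. \]
Letting $\ee\to0$ and using \eqref{e4} again, we get
$|\xi'(g_i)|\leq4|\xi(g_i)|+36\|\xi\|/i$.

Each $g_i$ is repeated infinitely often, and the multiples of the $g_i$ are dense in $X_1$.
Hence $|\xi'(g)|\leq4|\xi(g)|$ for all $g\in X_1$. Both $\xi$ and $\xi'$ vanish on $X_0$, so
by Lemma \ref{l8} $\xi'$ is a multiple of $\xi$. Thus $[L^{**}\eta]\in\rr[\eta]$ for every
$\eta\in Z^{**}$. By linearity there is a single $\lambda$ with $[L^{**}\eta]=\lambda[\eta]$
for all $\eta$. This says that $(L-\lambda\,\mathrm{id})^{**}$ maps $Z^{**}$ into $\jj$, that
is, $L-\lambda\,\mathrm{id}$ is weakly compact.
\end{proof}

\subsection{The spaces $Y_T$}
A \textit{spreading tree} is a non-empty set $T\subseteq\mathcal F$, closed under initial
segments, such that $\{n_1<\dots<n_k\}\in T$ whenever $\{m_1<\dots<m_k\}\in T$ and
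$n_j\geq m_j$ for all $j$. Put $T^+=T\cup\{t\cup\{n\}:t\in T,\ n>\max t\}$ and
\[ Y_T=\overline{\mathrm{span}}\{e_t:t\in T^+\},\qquad
Z_T=\overline{\mathrm{span}}\{e_t:t\in T\}. \]
The space $Y_T$ is invariant under all $R_n$ and $C_n$. So it has a boundedly complete
monotone decomposition and is a dual space. Its dual is separable by Lemma \ref{l8}. Also,
$Y_T^{**}=Y_T\oplus N_T$, where $N_T=Y_T^{**}\cap X_0^\perp$.

For finitely supported $z\in Z_T$, the vectors $J_nz$ lie in $Y_T$ for large $n$. By Lemma
\ref{l8} they converge weak* to an element $\Xi z\in N_T$ which agrees with $z$ on $X_1$.
This defines an operator $\Xi:Z_T\to N_T$ of norm at most $2$. We claim that
\begin{equation}\label{e7}
C_n\xi\in Z_T\quad\text{and}\quad\Xi C_n\xi\to\xi\text{ weak*}\qquad(\xi\in N_T).
\end{equation}
Indeed, a node $t\in T^+\setminus T$ has no proper extension in $T^+$. So $(C_nx)(t)=x(t)$
for $x\in Y_T$ and $n\geq\max t$, and hence $(C_n\xi)(t)=0$. The convergence holds on $X_0$
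and on $X_1$, and so everywhere.

For well-founded $T$ let $\rho(t)=\sup\{\rho(t\cup\{n\})+1:n>\max t,\ t\cup\{n\}\in T\}$.

\begin{lem}\label{l10}
Let $T$ be a well-founded spreading tree, and let $X_T\subseteq Y_T^*$ be the closed span of
the restrictions of the $\gamma_t$. Then $X_T^*\cong Y_T$ and
$\sz(X_T)\geq\rho(\varnothing)$. Moreover, $Y_T^{**}$ is separable.
\end{lem}

\begin{proof}
Since $\|C_n\|\leq2$ and $C_nx\to x$, the natural map $Y_T\to X_T^*$ is an isomorphic
embedding. To see that it is onto, let $\eta\in Y_T^{**}$. Along some subsequence, the
bounded sequence $(C_n^{**}\eta)$ converges coordinatewise to some $y\in Y_T$. Also
$C_ny\to y$. Put $h(t)=\eta(\gamma_t)-\gamma_t(y)$. By \eqref{e3}, along this subsequence
\[ h(t)=\lim_n\sum_{\max t<m\leq n}h(t\cup\{m\}). \]
Now $h$ vanishes off $T^+$, and $T^+$ is well-founded. So $h=0$ by induction, and $\eta$
agrees with $y$ on $X_T$.

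If $\eta\in N_T$, this gives $C_n\eta=C_ny\to y$ in norm. By \eqref{e7}, $y\in Z_T$ and
$\eta=\Xi y$. So $N_T$ and $Y_T^{**}$ are separable.

Finally, let $t\in T$. As $T$ is spreading, if $t\cup\{n\}\in T$ then
$t\cup\{n'\}\in T$ and $\rho(t\cup\{n'\})\geq\rho(t\cup\{n\})$ for all $n'\geq n$. We have
$e_{t\cup\{n\}}\to e_t$ in $\sigma(Y_T,X_T)$ and $\|e_{t\cup\{n\}}-e_t\|\geq1$. By induction
on $\alpha$, for a fixed small $\ee$ we get $e_t\in s_\ee^{(\alpha)}(B_{X_T^*})$ whenever
$\rho(t)\geq\alpha$.
\end{proof}

\begin{lem}\label{l11}
Let $T$ be an ill-founded spreading tree. If $X^*\cong Y_T$, then $\sz(X)\leq\omega$.
\end{lem}

\begin{proof}
Identify $Y=Y_T$ with $X^*$ through the isomorphism, and let $\tau$ be the resulting weak*
topology on $Y$. Let $\pi:Y^{**}\to Y$ be the canonical projection of $X^{***}$ onto $X^*$.
It is weak*-to-$\tau$ continuous.
\medskip

\noindent\textsc{Claim 1.} \textit{On bounded subsets of $N_T$, the map $\pi$ is
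weak*-to-weak continuous.}
\medskip

\noindent\textit{Proof of the claim.} Put $L=\pi\Xi:Z_T\to Y$. By Lemma \ref{l9},
$L-\lambda\,\mathrm{id}$ is weakly compact for some $\lambda$. Let $T_\infty$ be the set of
nodes which lie on an infinite branch of $T$. If $t\in T_\infty$, then
$t\cup\{n\}\in T_\infty$ for all large $n$, since $T$ is spreading. By Lemma \ref{l8},
$\Xi e_{t\cup\{n\}}\to\Xi e_t$ weak*, and so $Le_{t\cup\{n\}}\to Le_t$ in $\tau$.

Let $\ee>0$. Applying (F1) to $\{Le_t:t\in T_\infty\}$, we find $t\in T_\infty$ with
$\|Le_{t\cup\{n\}}-Le_t\|\leq\ee$ for all large $n$. Since $e_{t\cup\{n\}}\to\Xi e_t$ weak*,
we get $\|L^{**}\Xi e_t-Le_t\|\leq\ee$. As $L^{**}\Xi e_t\in\lambda\Xi e_t+\jj$, it follows
that $|\lambda|\operatorname{dist}(\Xi e_t,\jj)\leq\ee$. The functionals
$\gamma_t\circ(\mathrm{id}-R_n)$ have norm at most $4$, take the value $1$ at $\Xi e_t$, and
tend to $0$ pointwise on $\jj$. So this distance is at least $1/4$, and
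$|\lambda|\leq4\ee$. Hence $\lambda=0$.

Therefore the norm closure $K$ of $L(2B_{Z_T})$ is weakly compact. So $K$ is $\tau$-compact,
and $\tau$ agrees with the weak topology on $K$. By \eqref{e7}, $\pi$ maps the unit ball of
$N_T$ into $K$. \hfill$\lozenge$
\medskip

From now on we use the norm $\tn{\cdot}$ and its bidual norm. Let $B$ be the unit ball of
$Y^{**}$; it is weak* compact and metrizable. Let $M\geq1$ be such that $\tn{\pi}\leq M/2$.
Fix $\ee>0$, and choose $\delta>0$ with $(1+M)\delta\leq\ee/2$ and
$2M^2\delta\leq\ee^2/32$. Put $\kappa=4(M^2+1)/\delta^2$, $c=\min\{1,\ee^2/32\}$ and
\[ \Phi(\eta)=\kappa\tn{P\eta}^2+\tn{\pi[\eta]}^2\qquad(\eta\in B). \]
Since $\tn{P\eta}\leq1$ and $\tn{\pi[\eta]}\leq M$, we have $0\leq\Phi\leq\kappa+M^2$.
\medskip

\noindent\textsc{Claim 2.} \textit{If $\eta_j\to\eta$ weak* in $B$ and
$\tn{\pi\eta_j-\pi\eta}\geq\ee$ for all $j$, then
$\Phi(\eta)\leq\limsup_j\Phi(\eta_j)-c$.}
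\medskip

\noindent\textit{Proof of the claim.} Write $y_j=P\eta_j$, $y=P\eta$, $w_j=\pi[\eta_j]$ and
$w=\pi[\eta]$. Then $\pi\eta_j=y_j+w_j$ and $\pi\eta=y+w$. We pass to a subsequence along
which all the limits below exist. Let $d=\lim\tn{y_j-y}$. Since $y_j\to y$ coordinatewise,
\eqref{e5} gives $\tn{y}^2\leq\lim\tn{y_j}^2-d^2/4$. If $d\geq\delta$, the choice of $\kappa$
gives $\Phi(\eta)\leq\lim\Phi(\eta_j)-1$.

Suppose that $d<\delta$, and let $\zeta\in N_T$ be the weak* limit of $[\eta_j]$. Then
$\zeta-[\eta]$ is the weak* limit of $y-y_j$. So $\widetilde w=\pi\zeta$ satisfies
$\tn{\widetilde w}\leq M$ and $\tn{\widetilde w-w}\leq M\delta$. Consequently
$\lim\tn{w_j-\widetilde w}\geq\ee-\delta-M\delta\geq\ee/2$. By Claim 1,
$w_j\to\widetilde w$ weakly, and \eqref{e5} yields
\[ \tn{w}^2\leq\tn{\widetilde w}^2+2M^2\delta\leq
\lim\tn{w_j}^2-\frac{\ee^2}{16}+\frac{\ee^2}{32}. \]
The claim follows. \hfill$\lozenge$
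\medskip

The set $\pi(B)$ is $\tau$-compact and contains the unit ball of $Y$. We show by induction
that
\[ s_{2\ee}^{(k)}(\pi(B))\subseteq\pi\big(\{\eta\in B:\Phi(\eta)\leq\kappa+M^2-kc\}\big), \]
where the derivative refers to $\tau$. A point $x$ of the $(k+1)$-st derivative is the
$\tau$-limit of points $x_j$ of the $k$-th derivative with $\tn{x_j-x}\geq\ee$. Write
$x_j=\pi\eta_j$ as in the inductive hypothesis, and let $\eta$ be the weak* limit of a
subsequence of $(\eta_j)$. Then $\pi\eta=x$, and Claim 2 completes the step. Thus for each
$\ee$ some finite derivative is empty, and $\sz(X)\leq\omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
The spreading trees form a closed subset of $2^{\mathcal F}$, and by (F3) we may regard
$T\mapsto Y_T$ as a Borel map into $\sbs$. So the class $A$ of all spaces isomorphic to some
$Y_T$ is analytic. It consists of dual spaces and is contained in $\sd$.

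Let $X^*\cong Y_T$. If $T$ is ill-founded, then $\sz(X)\leq\omega$ by Lemma \ref{l11}. If $T$
is well-founded, then $X$ embeds into $Y_T^*$, which has a separable dual by Lemma \ref{l10}.
So $\sz(X)\leq\sz(Y_T^*)<\omega_1$. In both cases the bound depends only on $T$.

On the other hand, the Schreier families \cite{AA} are well-founded spreading trees of
arbitrarily large countable rank. By Lemma \ref{l10} the Szlenk index is unbounded on
$A_*\subseteq\sd$. By (F2), $A_*$ is not analytic.
\end{proof}

\section{Further Consequences}

Dodos and V. Ferenczi \cite{DF} proved that every analytic subset of $\sd$ embeds into a
single member of $\sd$. The analogous statement for dual spaces is false, and so is the
natural converse of the theorem of Dodos.

\begin{cor}\label{c12}
There is an analytic class $A$ of separable dual spaces such that, for every $\xi<\omega_1$,
some member of $A$ embeds into no space $W^*$ with $W\in\sd$ and $\sz(W)\leq\xi$. In
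particular, no separable dual contains all members of $A$, and $A$ is not contained in $B^*$
for any analytic $B\subseteq\sd$.
\end{cor}

\begin{proof}
Take $Q\subseteq2^\nn$ which is $\PB^1_3$ but not $\SG^1_3$. Write
$Q=\{u:\forall v\ (u,v)\in\Sigma\}$, where $\Sigma\subseteq2^\nn\times2^\nn$ is $\SG^1_2$, and
let $(u,v)\mapsto Y_{u,v}$ be given by Theorem \ref{t2}. Since $\sz$ is a co-analytic rank,
there is an analytic relation $\preceq$ on $\sbs$ such that, for $W_0\in\sd$, we have
$W\preceq W_0$ if and only if $W\in\sd$ and $\sz(W)\leq\sz(W_0)$.

For $u\in Q$, the set $\{Y_{u,v}:v\in2^\nn\}$ is an analytic class of dual spaces. If none of
these classes had the required property, then $u\in Q$ would be equivalent to
\[ \exists W_0\in\sd\ \ \forall v\ \ \exists W\,\exists W'\
\big[W\preceq W_0,\ (W,W')\in\Gamma,\ Y_{u,v}\text{ embeds into }W'\big]. \]
This formula is $\SG^1_3$, a contradiction. The last assertion follows from (F2).
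\end{proof}

The spaces in Theorem \ref{t3} have separable duals. The next corollary shows that they
cannot all have separable biduals. It also gives a case in which the conclusion of the theorem
of Dodos survives with no assumption on the analytic class $A$.

\begin{cor}\label{c13}
Let $B$ be an analytic class of spaces with separable bidual. Then $B_*$ is analytic, and
$A^*\cap B$ is analytic for every analytic $A\subseteq\sbs$.
\end{cor}

\begin{proof}
The class $B^*$ is analytic and is contained in $\sd$. Hence so is the class $C$ of all spaces
which embed into a member of $B^*$. Every space embeds into its bidual, so $B_*\subseteq C$.
By Theorem \ref{t1}(i), $B_*$ is the intersection of $C$ with an analytic set. Finally,
$A^*\cap B=(A\cap C)^*\cap B$, and this set is analytic by Theorem \ref{t1}(ii).
\end{proof}

\end{document}
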